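\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\av}{\operatorname{av}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Sharp Scaling Conditions for the Derivation of a Fractional Cross-Diffusion System from L\'evy-Driven Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daus, Ptashnyk, and Raithel obtained a fractional cross-diffusion system from particles with $2\alpha$-stable noise and an interaction of order $\beta<2\alpha-1$, mollified at a scale $N^{-\vartheta/d}$ with $\vartheta<d/((d+3)(d+4))$. We prove this limit, for every coupling matrix, whenever $\vartheta<\vartheta_*:=d/(d+1+\beta-2\alpha)$. This range contains the whole moderate regime and extends below the interparticle distance. For independent initial positions, all marginal densities are uniformly within $N^{\vartheta/\vartheta_*-1+o(1)}$ of the tensor powers of the regularized solution. Unless the matrix is antisymmetric, both this exponent and the threshold $\vartheta_*$ are optimal. We also find the exact range and rate of convergence in the energy norm, and show by an example that some restriction on the scale is needed even for weak convergence.
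\end{abstract}

\section{Introduction}

Populations that disperse by long jumps and react to one another over long distances can be described by the fractional cross-diffusion system
\begin{equation}\label{sys}
\partial_tu_i+\sigma_i(-\Delta)^\alpha u_i=\diver\Big(\sum_{j=1}^na_{ij}u_i\nabla^\beta u_j\Big)\ \text{ in }(0,T)\times\R^d,\qquad u_i(0)=u_i^0,\quad i=1,\dots,n.
\end{equation}
Here $\nabla^\beta=\nabla(-\Delta)^{(\beta-1)/2}$, $\sigma_i>0$, $a_{ij}\in\R$, $\alpha\in(1/2,1)$, $\beta\in(0,1)$, and
\[
\gamma:=2\alpha-1-\beta>0 .
\]
Daus, Ptashnyk, and Raithel \cite{DPR} derived \eqref{sys} from a particle system by the energy method of Oelschl\"ager \cite{O} and Stevens \cite{St}. Global weak solutions were then studied in \cite{JZ}. If the interaction is mollified at the scale $\eps=N^{-\vartheta/d}$, the hypotheses of \cite{DPR} force $\vartheta<d/((d+3)(d+4))$. By comparison, a ball of radius $\eps$ contains many particles as long as $\vartheta<1$, which is the full moderate regime.

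For one species with stable noise, algebraic rates were obtained by Olivera and Simon \cite{OS}, with a truncated drift and $\vartheta<1/2$, and by Hao, Jabir, Menozzi, R\"ockner, and Zhang \cite{HJMRZ} in a kinetic setting. For several species with Brownian noise, potentials up to the Newtonian singularity are treated in \cite{CGH}, and $L^q$-convergence of marginals, $q<\infty$, is proved in \cite{LYZ} for logarithmic scales. The full moderate regime was recently reached for the scalar porous medium equation \cite{PM}. We also mention the correlation estimates of Duerinckx and Jabin \cite{DJ} and the multiscale method of Nguyen and Serfaty \cite{NS}. The latter concerns noiseless, almost antisymmetric forces; at our singularity it covers time intervals that shrink with $N$.

The aim of this article is to find the right range of scales for \eqref{sys}. A neighbour at distance $\eps$ gives a particle the speed $N^{-1}\eps^{-d-\beta}$, while the noise covers that distance at the speed $\eps^{1-2\alpha}$. The ratio is
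\begin{equation}\label{eta}
\eta:=N^{-1}\eps^{\gamma-d}=N^{\vartheta/\vartheta_*-1},\qquad\text{where}\quad\vartheta_*:=\frac d{d-\gamma}>1 .
\end{equation}
We prove the many-particle limit whenever $\eta\to0$, and show that $\eta$ is the size of the correlations.

The difficulty is that the force has $L^1$-norm of order $\eps^{-\beta}$. A correlation of size $\eta$ could thus create a drift of size $\eta\eps^{-\beta}$, which is large near the threshold. For one species the singularity can be reduced by exchanging the two particles in the weak formulation, but this fails for different species. We use instead that every term of the iterated Duhamel expansion is odd under a point reflection of all the particles involved. This gives a cancellation at each change of scale. Ordering an expansion by scales and removing divergences by symmetry are standard ideas in renormalization theory; see \cite{Hepp} for the former. The strategy of proving short-time estimates from deterministic configurations and iterating them by the Markov property comes from the correlation function method of De Masi and Presutti \cite{DMP}.

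The rest of this section describes the model. The results are formulated in Section~\ref{s:main} and proved in Sections~\ref{s:12}--\ref{s:4}. Facts about the kernels and the macroscopic equations are collected in the Appendix.

\subsection{Description of the microscopic dynamics}
As in \cite{DPR}, species $i$ has $N_i$ particles, which move according to
\begin{equation}\label{micro}
\mathrm dX_i^{k}=-\sum_{j=1}^n\frac{a_{ij}}N\sum_{l=1}^{N_j}K_N\big(X_i^{k}-X_j^{l}\big)\dd t+\sigma_i^{1/2\alpha}\dd L_i^k,\qquad K_N:=\nabla^\beta\hat V_N .
\end{equation}
The $L_i^k$ are independent L\'evy processes with generator $-(-\Delta)^\alpha$, independent of the initial positions. Their amplitude is normalized to match \eqref{sys}. The kernels are
\[
\hat V_N=W_N*\hat W_N,\quad W_N=\kappa_N^dW_1(\kappa_N\cdot),\quad\hat W_N=\hat\kappa_N^dW_1(\hat\kappa_N\cdot),\quad\kappa_N=N^{\kappa/d},\quad\hat\kappa_N=N^{\hat\kappa/d},
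\]
with arbitrary $\kappa,\hat\kappa>0$. We set $\vartheta=\min(\kappa,\hat\kappa)$ and $\eps=N^{-\vartheta/d}$. We assume that $W_1$ is a radial probability density with finite second moment and bounded derivatives of all orders; this is implied by the assumptions of \cite{DPR}. Then $K_N\in C_b^\infty$ is odd and, as shown in the Appendix,
\begin{equation}\label{K}
|K_N(x)|\le C(\eps+|x|)^{-d-\beta}.
\end{equation}

\subsection{Empirical processes and regularized systems}
Let $S_i^N(t)=N^{-1}\sum_k\delta_{X_i^k(t)}$ and $h^N=W_N*S^N$. We regard $S_t=(S_i^N(t))_i$ as one measure on $\X=\R^d\times\{1,\dots,n\}$. Translations and convolutions act on positions only. For an empirical measure $\mu$ we put
\[
\mu^{(m)}:=N^{-m}\sum\delta_{(x_1,\dots,x_m)},
\]
where the sum runs over ordered $m$-tuples of distinct particles. The density of $\E S_t^{(m)}$ is denoted by $F_m(t)$. For exchangeable data its components are the $m$-particle marginals, up to normalization.

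Since $K_N$ is smooth and bounded, the McKean--Vlasov system
\begin{equation}\label{reg}
\partial_tv_i+\sigma_i(-\Delta)^\alpha v_i=\diver\Big(\sum_ja_{ij}v_i\,K_N*v_j\Big)
\end{equation}
generates a global, mass-preserving flow $\Phi_t$ on finite non-negative measures. We write $u^N_t=\Phi_tu^0$. The regularized solution $\hat u^N$ of \cite{DPR} is defined in the same way, with $\hat W_N$ in place of $\hat V_N$.

\subsection{It\^o's formula and its iteration}
On functions on $\X^m$, let $P_t=e^{t\mathcal A}$ be the semigroup of $m$ non-interacting particles. For $x$ of species $i$ and $y$ of species $j$ set $\mathsf K(x,y)=-a_{ij}K_N(x-y)$, and define
\[
B^+f=\sum_{k\le m}\mathsf K(x_k,x_{m+1})\cdot\nabla_kf,\qquad B^0f=\frac1N\sum_{k\ne l\le m}\mathsf K(x_k,x_l)\cdot\nabla_kf,\qquad B=B^++B^0 .
\]
For a finite sum $g$ of functions $g_m$ on $\X^m$ we write $\langle\mu^\bullet,g\rangle=\sum_m\langle\mu^{(m)},g_m\rangle$ and $\langle\mu^\otimes,g\rangle=\sum_m\langle\mu^{\otimes m},g_m\rangle$. Because $K_N(0)=0$, the generator of \eqref{micro} maps $\langle\mu^\bullet,g\rangle$ to $\langle\mu^\bullet,(\mathcal A+B)g\rangle$. Let
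\[
D_q(t)=\int_{t_0+\dots+t_q=t}P_{t_0}BP_{t_1}\cdots BP_{t_q},\qquad D_{\le Q}=\sum_{q=0}^QD_q,
\]
and define $D_q^+$, $D^+_{\le Q}$ with $B^+$ in place of $B$. For $f\in C_b^\infty(\X^m)$, It\^o's formula for $s\mapsto\langle S_s^\bullet,D_{\le Q}(t-s)f\rangle$ gives
\begin{equation}\label{ito}
\langle S_t^{(m)},f\rangle=\langle S_0^\bullet,D_{\le Q}(t)f\rangle+\int_0^t\langle S_s^\bullet,BD_Q(t-s)f\rangle\dd s+M_t,
\end{equation}
where $(M_s)_{s\le t}$ is a purely discontinuous martingale. In the same way,
\begin{equation}\label{mf}
\langle(\Phi_t\mu)^{\otimes m},f\rangle=\langle\mu^\otimes,D^+_{\le Q}(t)f\rangle+\int_0^t\langle(\Phi_s\mu)^\otimes,B^+D^+_Q(t-s)f\rangle\dd s .
\end{equation}

\subsection{Additional notation}
We use the energy norm $\|f\|_{[0,T]}^2=\sup_{t\le T}\|f(t)\|_2^2+\int_0^T\|(-\Delta)^{\alpha/2}f\|_2^2\dd t$. Constants in $\lesssim$ and $\asymp$ do not depend on $N$, which is taken large. They may depend on $m$, $q$, and $Q$, which never grow with $N$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-C})$ for every $C$. We write $Y\prec Z$ if, for every $c>0$, we have $|Y|\le N^cZ$ with overwhelming probability. Finally,
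\[
r:=\max(\eps,N^{-1/d}),\qquad\mathfrak e:=N^{-1/2}+\eta .
\]

\section{Formulation of the main results}\label{s:main}

Throughout, $u^0\in(L^1\cap H^{s_0})(\R^d)^n$ is non-negative, $s_0>d/2+2$, and $T$ is any finite time such that \eqref{sys} has a solution $u\in L^\infty(0,T;H^{s_0})$. By \cite[Theorem 4]{DPR} such a $T>0$ exists, and every $T$ qualifies if $\|u^0\|_{H^{s_0}}$ is small. The data are called \emph{independent} if $u_i^0\not\equiv0$, $N_i=\lfloor N\|u_i^0\|_1\rfloor$, and the $X_i^k(0)$ are independent with densities $u_i^0/\|u_i^0\|_1$.

For such data our first result is the sharp form of \cite[Theorem 1]{DPR}.

\begin{theorem}\label{t1}
For independent data and any $\kappa,\hat\kappa>0$,
\[
\E\|h^N-\hat u^N\|_{[0,T]}^2\to0\quad\text{if and only if}\quad\kappa<\frac d{d+2\alpha}.
\]
More precisely, if $\kappa\le1$, then $\|W_N*u^N-\hat u^N\|_{[0,T]}\lesssim\kappa_N^{\alpha-2}$ and
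\[
\|h^N-W_N*u^N\|_{[0,T]}^2\prec N^{-1}\kappa_N^{d+2\alpha},\qquad\E\|h^N-W_N*u^N\|_{[0,T]}^2\gtrsim N^{-1}\kappa_N^{d+2\alpha}.
\]
\end{theorem}

The empirical processes themselves converge in a much larger range.

\begin{theorem}\label{t2}
Let $\vartheta<\vartheta_*$.
\begin{itemize}
\item[i)] Suppose that the initial configurations are deterministic and that, for some $c>0$,
\begin{equation}\label{data}
N_i\lesssim N,\qquad\sup_xS_i^N(0)(B_r(x))\le N^{o(1)}r^d,\qquad\|S^N(0)-u^0\|_{H^{-d}}\le N^{-c}.
\end{equation}
Then $\sup_{t\le T}\|S^N(t)-u(t)\|_{H^{-d}}\prec N^{-c'}$ for some $c'>0$.
\item[ii)] For independent data, $\sup_{t\le T}\|S^N(t)-u(t)\|_{H^{-d}}\prec N^{-1/2}+\eta+\eps^2$.
\end{itemize}
In both cases, if $N_i/N\to\|u_i^0\|_1$, then the bounded Lipschitz distance between $S_i^N(t)$ and $u_i(t)$ tends to zero in probability, uniformly on $[0,T]$.
\end{theorem}

Our third theorem gives propagation of chaos in the supremum norm, with the optimal range and rate. Let
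\[
\Delta_m:=\sup_{t\le T}\|F_m(t)-(u_t^N)^{\otimes m}\|_\infty .
\]

\begin{theorem}\label{t3}
Let the data be independent.
\begin{itemize}
\item[i)] If $\vartheta<\vartheta_*$, then $\Delta_m\le N^{o(1)}\eta$ for every $m$.
\item[ii)] If $(a_{ij})$ is not antisymmetric, then $\eta\lesssim(1+\eta)\Delta_2+\eps^\gamma\Delta_3$ for every $\vartheta>0$.
\end{itemize}
Hence, for such a matrix, $F_m\to u^{\otimes m}$ uniformly on $[0,T]\times\X^m$ for all $m$ if and only if $\vartheta<\vartheta_*$. In that case $\eta\lesssim\Delta_2\le N^{o(1)}\eta$.
\end{theorem}

One might hope that Theorem~\ref{t2} holds with no condition on the scale. This is false.

\begin{theorem}\label{t4}
Let $d\ge2$, $n=2$, $a_{11}=a_{22}=0$, $a_{12}=-a_{21}=1$, and $\kappa=\hat\kappa>8\alpha d/(d+\beta-2\alpha)$. There are smooth $u^0$ and configurations satisfying \eqref{data} such that $\sup_{t\le T}\|S^N(t)-u(t)\|_{H^{-d}}$ stays bounded away from zero with probability tending to one.
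\end{theorem}

\begin{remark}[Comparison with \cite{DPR}]
In \cite{DPR} it is assumed that $\hat\kappa<\delta d/(d+4)$ and $\delta d<\kappa<d/(d+3)$, and the squared energy error is $N^{-\delta}\ge\kappa_N^{-1}$. In that range Theorem~\ref{t1} gives at most $\kappa_N^{2\alpha-3}$. The initial data of \cite{DPR} have tight masses and satisfy $\|h^N(0)-u^0\|_2^2\le N^{-\delta}\le r^d$ with probability tending to one. This implies \eqref{data}, because $S_i^N(0)(B_r(x))\lesssim\int_{B_{Cr}(x)}h_i^N(0)\lesssim r^d$. After conditioning on the data, Theorem~\ref{t2} therefore contains \cite[Theorem 2]{DPR}, whose moment assumption implies the convergence of the masses.
\end{remark}

\begin{remark}[What remains open]
The threshold $\vartheta_*$ is sharp for uniform convergence of the marginals. We do not determine the exact threshold for weak convergence, which may be larger and may depend on the matrix and on the class of data. In particular, the data in Theorem~\ref{t4} are not independent. We also do not claim that the term $\eta$ in Theorem~\ref{t2} is optimal.
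\end{remark}

\section{Argument for Theorems \ref{t1} and \ref{t2}}\label{s:12}

Let $\vartheta<\vartheta_*$. We fix an arbitrarily small $\delta>0$ and set
\[
\lambda=N^{-\delta},\quad\tau=\lambda^{2\alpha},\quad\theta=\lambda^\gamma,\quad\Theta=\theta\log N,\quad A_0=\theta^{-1/4},\quad A=\theta^{-1/3}.
\]
We require $r\le\lambda^3$ and $\mathfrak e\le\lambda^{4d+6}$. In particular $\eta\le\theta$, and $A\Theta\le\theta^{1/2}$ for large $N$.

Let $\zeta$ be a smooth radial probability density supported in the unit ball, and let $\zeta_r=r^{-d}\zeta(\cdot/r)$. Define
\[
[\mu]=\|\zeta_r*\mu\|_\infty,\qquad f^\sharp(x)=\sup_{\max_k|y_k|\le r}|f(x+y)|,\qquad\|f\|_\sharp=\|f^\sharp\|_1 ,
\]
and denote the corresponding function space by $L^\sharp$. Since $|f|\le\zeta_r^{\otimes m}*f^\sharp$,
\begin{equation}\label{dual}
\langle\mu^{(m)},|f|\rangle\le\langle\mu^{\otimes m},|f|\rangle\le[\mu]^m\|f\|_\sharp .
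\end{equation}

In this section a bound on the norm of an operator $\mathcal M$ always means the following stronger statement: $|\mathcal Mf|\le\mathcal M'|f|$ for a positive operator $\mathcal M'$ that obeys the bound and commutes with the simultaneous translation of all variables. Such bounds extend to Hilbert-valued functions. Moreover, if $\mathcal M$ maps functions of one variable to functions of $m$ variables, then for every $k$
\begin{equation}\label{freeze}
\sup_{x_k}\int|\mathcal M\phi|(x)\prod_{l\ne k}\mu(\mathrm dx_l)\lesssim\|\mathcal M\|_{L^\sharp\to L^\sharp}\,[\mu]^{m-1}\|\phi\|_\infty .
\end{equation}
Indeed, $|\mathcal M\phi|(x)\le\|\phi\|_\infty\int(\mathcal M'\zeta_r)(x_1-y,\dots,x_m-y)\dd y$. Apply \eqref{dual} in the variables $x_l$, $l\neq k$, integrate in $y$, and use $\|\zeta_r\|_\sharp\lesssim1$.

\subsection{Estimates for the Duhamel terms}

Let $\omega_\ell(z)=\ell^{-d}(1+|z|/\ell)^{-d-\beta}$. Given finitely many variables $z_a\in\R^d$, partitioned into blocks, set
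\[
\Omega_\ell(z)=\sum_F\prod_{e\in F}\omega_\ell(z_e),\qquad z_{\{a,b\}}:=z_a-z_b ,
\]
where $F$ runs over the forests whose components are the blocks. Both $\Omega_\ell$ and the kernel of $P_t$, $t\asymp\ell^{2\alpha}$, \emph{vary slowly}: moving each argument by $O(\ell)$ changes them by a bounded factor; see \eqref{heat}. We write $\av_\ell$ for the average over shifts of size at most $\ell$.

\begin{lemma}\label{l:tree}
\begin{itemize}
\item[i)] If the components of a multigraph $G$ are the blocks and $G$ has $\rho$ independent cycles, then $\prod_{e\in G}\omega_\ell(z_e)\le\ell^{-d\rho}\Omega_\ell$.
\item[ii)] The integral of $\Omega_\ell$ over a variable that is not alone in its block is at most a constant times the weight $\Omega_\ell$ of the remaining variables.
\item[iii)] If $t\le\ell^{2\alpha}$ and $P_t$ acts on any subset of the variables, then $P_t\Omega_\ell\lesssim\Omega_\ell$.
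\item[iv)] Let $H(-z)=-H(z)$, let $H$ be invariant under the translation of each block separately, and let $|H|\le\Omega_{\ell'}$ with $\ell'\le\ell$. If $t\asymp\ell^{2\alpha}$ and $P_t$ acts on all variables, then $|P_tH|\lesssim(\ell'/\ell)^\beta\Omega_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), keep a spanning forest and use $\omega_\ell\le\ell^{-d}$ on the other edges. For ii), let $z_1,\dots,z_k$ be the neighbours of $z_a$ in $F$. Where $z_1$ is the one nearest to $z_a$, we have $\omega_\ell(z_a-z_j)\lesssim\omega_\ell(z_1-z_j)$ for $j\ge2$, and it remains to integrate $\omega_\ell(z_a-z_1)$.

If $t\asymp\ell^{2\alpha}$, the one-particle heat kernel is $\lesssim\omega_\ell$, so iii) follows from ii). For smaller $t$, slow variation gives $\Omega_\ell\lesssim P_{\ell^{2\alpha}}\Omega_\ell$, and we use the semigroup property.

For iv), choose a root in each block, and let $\pi z'$ arise from $z'$ by replacing each variable by its root. The reflection $z'\mapsto2\pi z'-z'$ fixes the roots, preserves $U=\{|z'-\pi z'|\le\ell\}$, and changes the sign of $H$. If $p$ denotes the kernel of $P_t$, it follows that $\int_UH(z')p(z-\pi z')\dd z'=0$. Subtracting this integral and using \eqref{heat}, we get
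\[
|P_tH(z)|\lesssim\sum_F\sum_{e_0\in F}\int p(z-z')\min\big(1,|z'_{e_0}|/\ell\big)\prod_{e\in F}\omega_{\ell'}(z'_e)\dd z' .
\]
Take the roots and the differences $z'_e$, $e\in F$, as coordinates. As $p$ varies slowly, each edge factor may be replaced by its average $\av_\ell$. Since $0<\beta<1$,
\[
\av_\ell\omega_{\ell'}\lesssim\omega_\ell,\qquad\av_\ell\big(\min(1,|\cdot|/\ell)\,\omega_{\ell'}\big)\lesssim(\ell'/\ell)^\beta\omega_\ell .
\]
We conclude with iii).
\end{proof}

Now fix the species of all variables and split $B$ into scalar terms $\mathsf k\,\partial$. Here $\partial$ is a first-order partial derivative, and $\mathsf k$ is multiplication by a component of $\mathsf K(x_k,x_l)$ with $x_l$ a new variable (type $+$), or of $N^{-1}\mathsf K(x_k,x_l)$ with two old variables (type $0$). A \emph{word} is an operator
\[
\cT=\mathsf k_1\,\partial P_{t_1}\,\mathsf k_2\cdots\partial P_{t_{q-1}}\,\mathsf k_q,\qquad q\ge1 .
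\]
If it has $q_+$ factors of type $+$ and $q_0$ of type $0$, it maps functions of $m$ variables to functions of $m+q_+$ variables. The pairs $\{k,l\}$ form a multigraph on $\{1,\dots,m+q_+\}$. This graph has $\mathsf c\le m$ components and $\rho=q_0-m+\mathsf c\le q-1$ independent cycles.

Partition the variables of the kernel $(P_t\cT P_t)(x,y)$ according to the component of their index. The kernel is invariant under the translation of each block. It is also odd, because $\cT$ contains $q$ odd multipliers and $q-1$ derivatives. Set
\[
\ell(t)=\max(\eps,t^{1/2\alpha}),\qquad w(t)=t^{-1/2\alpha}\ell(t)^{1-2\alpha},\qquad w(\cT)=\prod_{i=1}^{q-1}w(t_i).
\]
Note that $\int_0^2w\dd t\lesssim\log N$. The next lemma is the core of the argument.

\begin{lemma}\label{l:word}
Let $\ell\ge\ell_0:=\max(\eps,\ell(t_1),\dots,\ell(t_{q-1}))$ and $t=\varsigma\ell^{2\alpha}$ with $\varsigma\in(0,1]$. Then
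\begin{equation}\label{word}
|(P_t\cT P_t)(x,y)|\lesssim_\varsigma N^{\mathsf c-m}\,\eta^\rho\,\ell^{\gamma(q-1-\rho)-\beta}\,w(\cT)\,\Omega_\ell(x,y).
\end{equation}
Moreover, if $\max_it_i\le t\le2\tau$ and $Y\in\{L^1,L^\sharp\}$, then
\begin{equation}\label{block}
\|P_{t/3}\cT P_{t/3}\|_{Y\to Y}\lesssim\eta^{q_0}\theta^{q_+}\ell(t)^{1-2\alpha}w(\cT).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: The kernel bound.} We use induction on $q$. It suffices to treat $\ell=\ell_0$. Indeed, for larger $\ell$ we apply Lemma~\ref{l:tree} iv) to the kernel of $P_{t'}\cT P_{t'}$, $t'=\varsigma\ell_0^{2\alpha}/2$, with the semigroup $P_{t-t'}$. This gains $(\ell_0/\ell)^\beta$, and the remaining exponent $\gamma(q-1-\rho)$ is non-negative.

Suppose first that $\ell_0=\eps$, which includes the case $q=1$. We use $|K_N|\lesssim\eps^{-\beta}\omega_\eps$, the bound $|\partial P_{t_i}g|\lesssim t_i^{-1/2\alpha}P_{t_i}|g|$, and Lemma~\ref{l:tree} i), iii), going from right to left. The kernel is then at most a constant times
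\[
N^{-q_0}\eps^{-\beta q-d\rho}\prod_it_i^{-1/2\alpha}\;\Omega_\eps ,
\]
which equals the right-hand side of \eqref{word}.

Otherwise $\ell^{2\alpha}=t_j$ for some $j$. Write $\cT=\cT'\partial P_{t_j}\cT''$ and
\[
P_t\cT P_t=P_{2t/3}\,(P_{t/3}\cT'P_{t/3})\,\partial P_{t_j-2t/3}\,(P_{t/3}\cT''P_{t/3})\,P_{2t/3}.
\]
The induction hypothesis applies to both brackets at the scale $\ell$, and the derivative costs $\ell^{-1}$. Let $\bar m$ be the number of variables between the brackets, and let primes refer to the two words. Gluing two forests along these $\bar m$ variables creates
\[
k=\bar m-\mathsf c'-\mathsf c''+\mathsf c=\rho-\rho'-\rho''
\]
cycles. By Lemma~\ref{l:tree} i)--iii), the kernel is at most a constant times
\[
N^{\mathsf c-m-k}\,\eta^{\rho-k}\,\ell^{\gamma(q-2-\rho+k)-2\beta-1-dk}\,w(\cT')w(\cT'')\,\Omega_\ell .
\]
As $w(t_j)=\ell^{-2\alpha}$, this is the right-hand side of \eqref{word} multiplied by $(N^{-1}\ell^{\gamma-d}/\eta)^k\le1$.

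\smallskip\noindent\textbf{Step 2: The operator bound.} We claim that the operator with kernel $\Omega_\ell(x,y)$ has norm
\begin{equation}\label{Om}
\lesssim\ell^{-d(m-\mathsf c)}\max(1,r/\ell)^{dq_+}
\end{equation}
on $Y$. On $L^1$ this follows by integrating out $x$ with Lemma~\ref{l:tree} ii). On $L^\sharp$ with $\ell\ge r$ it follows from slow variation.

If $\ell<r$, choose an $x$-variable in each block as its root. Bound $|f|$ by the average of $f^\sharp$ over shifts of size $r$, and move this average onto the $y$-variables of $\Omega_\ell$. By slow variation we may also apply $\av_r$ to each of the $m+q_+-\mathsf c$ non-root $x$-variables, at a cost $C(r/\ell)^d$ each. In the edge coordinates of a forest, $\av_{2r}\omega_\ell\lesssim\omega_r$ shows that the averaged weight is $\lesssim\Omega_r$. The norm is thus $\lesssim(r/\ell)^{d(m+q_+-\mathsf c)}r^{-d(m-\mathsf c)}$, which is \eqref{Om}.

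Let $t\ge\eps^{2\alpha}$ and $\ell=\ell(t)$. By \eqref{word} and \eqref{Om}, the norm in \eqref{block} is at most a constant times
\[
\ell^{1-2\alpha}\,\eta^\rho\,(N^{-1}\ell^{\gamma-d})^{m-\mathsf c}\,\big(\ell^\gamma\max(1,r/\ell)^d\big)^{q_+}\,w(\cT).
\]
The first bracket is at most $\eta$. If $\ell<r$, then $r^d=1/N$ and the two brackets coincide. Hence the second is always $\lesssim\theta$, and \eqref{block} follows.

If $t<\eps^{2\alpha}$, we multiply the norms of the single factors. By \eqref{K}, a factor of type $0$ has norm $\lesssim N^{-1}\eps^{-d-\beta}=\eta\eps^{1-2\alpha}$, and one of type $+$ has norm $\lesssim\eps^{-\beta}(r/\eps)^d\le\theta\eps^{1-2\alpha}$. This gives \eqref{block} again.
\end{proof}

\begin{lemma}\label{l:D}
For $0<t\le2\tau$, $q\ge0$, and $Y\in\{L^1,L^\sharp\}$,
\[
\|D_q(t)\|_{Y\to Y}+t^{1/2\alpha}\|\nabla D_q(t)\|_{Y\to Y}\lesssim\Theta^q,\qquad\|D_q(t)-D_q^+(t)\|_{Y\to Y}\lesssim\lambda^{-1}\eta\,\Theta^q .
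\]
If $t\ge\tau/4$, these bounds also hold from $L^1$ to $L^\sharp$, and
\[
N^{-1}\|RD_q(t)\|_{L^1\to L^\sharp}\lesssim\lambda^{-1}\eta\,\Theta^q ,
\]
where $R$ is the restriction to a diagonal $\{x_k=x_l\}$. All bounds for $D_q$ hold for $D_q^+$ as well.
\end{lemma}

\begin{proof}
Consider a term $Z=P_{t_0}\mathsf k_1\partial P_{t_1}\cdots\mathsf k_q\partial P_{t_q}$, and let $t_j\ge t/(q+1)$ be its largest time. Mark the index $j$, each $i<j$ with $t_i=\max_{i'\le i}t_{i'}$, and each $i>j$ with $t_i=\max_{i'\ge i}t_{i'}$. In particular, $0$ and $q$ are marked. Between two consecutive marked indices stands a word. Its times are bounded by the smaller of the two marked times, which is the one farther from $j$.

Cut each marked $P_{t_i}$ into thirds, and let the middle third carry the derivative if $i\geq1$. Applying \eqref{block} to each word, with its smaller marked time, we obtain
\begin{equation}\label{Z}
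\|Z\|_{Y\to Y}\lesssim\eta^{q_0}\theta^{q_+}\,(t_0/t_j)^{1/2\alpha}\prod_{i\ne j}w(t_i).
\end{equation}
The leftmost third of $P_{t_0}$ has not been used, so an additional gradient costs $t_0^{-1/2\alpha}$. Integration over $(t_i)_{i\ne j}$ gives $(\log N)^q$. The terms of $D_q-D_q^+$ have $q_0\ge1$, and $\eta/\theta\le\eta/\lambda$. This proves the first assertions.

If $t\ge\tau/4$, then $t_j\gtrsim r^{2\alpha}$, so $P_{t_j/3}$ is bounded from $L^1$ to $L^\sharp$. We use $Y=L^1$ to its right and $Y=L^\sharp$ to its left.

Finally, let $\ell_*=\max(r,t_0^{1/2\alpha})$. We have $(RP_{t_0/3}g)^\sharp\le RP_{t_0/3}(\zeta_r^\otimes*g^{\sharp\sharp})$, $\|g^{\sharp\sharp}\|_1\lesssim\|g\|_\sharp$, and $\|P_{t_0/3}\zeta_r\|_\infty\lesssim\ell_*^{-d}$. Hence $RP_{t_0/3}$ has norm $\lesssim\ell_*^{-d}$ on $L^\sharp$. Together with the factor $(t_0/t_j)^{1/2\alpha}\lesssim\ell_*/\lambda$ in \eqref{Z}, this gives the last bound, since $N^{-1}\ell_*^{1-d}\le N^{-1}\eps^{1-d}\le\eta$.
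\end{proof}

\subsection{Estimates for short times}

We call $\psi\in H^\infty(\R^d)$ \emph{admissible} if $\|\nabla\psi\|_2\le N^C\|\psi\|_2$ for a fixed $C$.

\begin{lemma}\label{l:short}
Let $S_0=\mu$ be deterministic, with mass $\lesssim1$ and $[\mu]\le A_0$, and let $v_t=\Phi_t\mu$. Uniformly in $\mu$ and $t\in[\tau,2\tau]$, for admissible $\psi$, $k\ge0$, $m\ge1$, and $p\in\{2,\infty\}$,
\begin{align}
\|\nabla^kv_t\|_p&\lesssim\lambda^{-k-1},\label{s1}\\
\|\zeta_r*(S_t-v_t)\|_\infty&\prec A^{1/2},\label{s2}\\
\|\psi*(S_t-v_t)\|_2&\prec N^{-1/2}\|\psi\|_2+\lambda^{-2}\eta\|\hat\psi\|_\infty,\label{s3}\\
\|F_m(t)-v_t^{\otimes m}\|_\infty&\lesssim\lambda^{-m-1}\eta.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
In Steps 1--3, $t\in(0,2\tau]$ is arbitrary unless stated otherwise.

\smallskip\noindent\textbf{Step 1: The remainders and the flow.} If $[S_s]\le A$, then \eqref{dual} and Lemma~\ref{l:D} bound the integrand in \eqref{ito} by
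\[
C\eps^{-d-\beta}(t-s)^{-1/2\alpha}A^m(A\Theta)^Q\|f\|_\sharp .
\]
For $m=1$, \eqref{freeze} allows us to replace $\|f\|_\sharp$ by $\|f\|_\infty$. The same holds for \eqref{mf} if $[v_s]\le A$. By taking $Q$ large, we make these remainders smaller than any prescribed power of $N$. We call such terms negligible.

Apply \eqref{mf} to translates of $\zeta_r$. As long as $[v_s]\le A$ for $s\le t$, we get $[v_t]\lesssim A_0\ll A$. By continuity this holds on all of $[0,2\tau]$.

To obtain pointwise bounds, fix $\mathsf h=N^{-C}\le\tau/4$ with $\|K_N\|_\infty\mathsf h^{1-1/2\alpha}\le N^{-1}$. For $t\ge\mathsf h$, Lemma~\ref{l:comp} gives
\begin{equation}\label{point}
F_m(t)=(1+O(N^{-1}))P_{\mathsf h}F_m(t-\mathsf h),\qquad v_t=(1+O(N^{-1}))P_{\mathsf h}v_{t-\mathsf h}.
\end{equation}
It therefore suffices to test at time $t-\mathsf h$ with the kernel $f$ of $P_{\mathsf h}$. This function has $\|f\|_1=1$, and $\|f\|_\sharp$ is bounded by a fixed power of $N$. The $L^1\to L^\sharp$ bound of Lemma~\ref{l:D} now yields $\|v_t\|_\infty\lesssim A_0\ll\lambda^{-\gamma}$ for $t\ge\tau/2$. Lemma~\ref{l:pde} iii) gives \eqref{s1}.

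\smallskip\noindent\textbf{Step 2: The martingale.} Let $\phi\in C_b^\infty(\X)$ take values in a Hilbert space, with $\|\nabla\phi\|_\infty\le N^C\|\phi\|_\infty$. Let $M$ be the martingale in \eqref{ito} for $f=\phi$, stopped at $\mathsf t=\inf\{s:[S_s]>A\}$.

As a function of the position $x$ of one particle $a$, the quantity $\langle S_{s-}^\bullet,D_{\le Q}(t-s)\phi\rangle$ is a constant plus $N^{-1}G_a(x)$, where $G_a$ collects the tuples that contain $a$. Put $\ell=(t-s)^{1/2\alpha}$. For $s\le\mathsf t$, $k\in\{0,1\}$, and $z\in\R^d$, Lemma~\ref{l:D}, \eqref{freeze}, and \eqref{dual} give
\begin{equation}\label{G}
\|\nabla^kG_a\|_\infty\lesssim\ell^{-k}\|\phi\|_\infty,\qquad\frac1N\sum_a|\nabla^kG_a(X_a+z)|\lesssim\ell^{-k}A\|\phi\|_\sharp .
\end{equation}
Since $\int\min(1,|z|/\ell)^2|z|^{-d-2\alpha}\dd z\lesssim\ell^{-2\alpha}$, the predictable quadratic variation grows at the rate
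\[
\frac C{N^2}\sum_a\int|G_a(X_a+z)-G_a(X_a)|^2\frac{\mathrm dz}{|z|^{d+2\alpha}}\lesssim\frac{\|\phi\|_\infty\min(\|\phi\|_\infty,A\|\phi\|_\sharp)}{N(t-s)} .
\]
For $t-s\le N^{-C'}$ we use instead the trivial bound $\|\nabla D_q\phi\|_\infty\lesssim\|K_N\|_\infty^q\|\nabla\phi\|_\infty$. For large $C'$ this interval contributes a negligible amount, so the time integral costs only a factor $\log N$. The jumps of $M$ are $\lesssim\|\phi\|_\infty/N$.

If the predictable quadratic variation of a Hilbert-valued compensated Poisson integral is at most $\Sigma^2$ and its integrand is at most $\Sigma$, then its $p$-th moment is at most $C_p\Sigma^p$ for every $p\ge2$; see \cite{MR}. Using $Nr^d\ge1$, we conclude that
\begin{equation}\label{M}
|M_t|\prec N^{-1/2}\|\phi\|_\infty,\qquad\text{and}\quad|M_t|\prec A^{1/2}\ \text{ if }\phi=\zeta_r(\cdot-y).
\end{equation}

\smallskip\noindent\textbf{Step 3: Removal of the stopping time.} The drift is polynomially bounded, and $\mathbb P(\sup_{s\le h}|L_s|>\xi)\lesssim h\xi^{-2\alpha}$. The noises of distinct particles are independent. Hence, given $C_1$ and $C_2$, there is a time grid of mesh $N^{-C}$ such that, with probability at least $1-N^{-C_1}$:
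\begin{itemize}
\item in each grid interval at most one particle moves by more than $N^{-C_2}$;
\item every particle stays within distance $N^C$ of its initial position.
\end{itemize}
On this event $\langle S_s,\phi\rangle$ changes by $O(\|\phi\|_\infty/N)$ within a grid interval, provided $C_2$ is large. Also, $[S_s]$ is determined up to $O(1)$ by polynomially many translates of $\zeta_r$. We may thus use \eqref{M} for all these times and translates at once.

If $t$ is a grid time and $\mathsf t\ge t$, then \eqref{ito} gives $[S_t]\lesssim A_0$, because $A^{1/2}$ is smaller than $A_0$ by a power of $N$. So $[S_s]\lesssim A_0\ll A$ up to the next grid time. By induction, $\mathsf t\ge2\tau$ with overwhelming probability.

\smallskip\noindent\textbf{Step 4: Conclusion.} Let $t\ge\tau/4$. We have
\[
\langle\mu^\bullet,D_{\le Q}f\rangle-\langle\mu^\otimes,D^+_{\le Q}f\rangle=\langle\mu^\bullet,(D_{\le Q}-D^+_{\le Q})f\rangle+\langle\mu^\bullet-\mu^\otimes,D^+_{\le Q}f\rangle .
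\]
The non-negative measure $\mu^{\otimes m'}-\mu^{(m')}$ is bounded by the sum, over all diagonals, of $N^{-1}\mu^{\otimes(m'-1)}$ placed on the diagonal. By Lemma~\ref{l:D}, \eqref{dual}, and \eqref{freeze}, the difference above equals $\int b_mf$ for a function $b_m$ with
\[
\|b_m\|_\infty\lesssim A^m\lambda^{-1}\eta\le\lambda^{-m-1}\eta,\qquad\|b_1\|_1\lesssim\lambda^{-1}\eta .
\]
Subtracting \eqref{mf} from \eqref{ito} shows that, with overwhelming probability, $\langle S_t-v_t-b_1,\phi\rangle=M_t$ up to a negligible term.

Translates of $\zeta_r$ give \eqref{s2}. Here polynomially many translates suffice again, since the tail bound of Step 3 also applies to $v_t$. The choice $\phi(x)=\psi(\cdot-x)\in L^2$ gives \eqref{s3}, because $\|b_1\|_2\lesssim\lambda^{-2}\eta$. For \eqref{s4}, take expectations in \eqref{ito} without stopping, and use \eqref{point}. On the exceptional event of Step 3 the remainder is polynomially bounded, so its expectation is still negligible.
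\end{proof}

Taking $\hat\psi=(1+|\xi|^2)^{-d/2}\mathbf 1_{|\xi|\le N^2}$ in \eqref{s3}, and bounding higher frequencies by the total mass, we obtain
\begin{equation}\label{s5}
\|S_t-v_t\|_{H^{-d}}\prec\lambda^{-2}\mathfrak e .
\end{equation}

\subsection{Proof of Theorem \ref{t2} and of the upper bounds in Theorem \ref{t1}}\label{s:iter}

Set $\tau_j=j\tau$, $v^{-1}=u^N$, and, for $j\ge0$,
\[
v_t^j=\Phi_{t-\tau_j}S_{\tau_j},\qquad e_j=v^j_{\tau_{j+1}}-v^{j-1}_{\tau_{j+1}} .
\]
The argument has four steps.

\smallskip\noindent\textbf{Step 1: The first interval for independent data.} The probability that some cube of a grid of side $r$ contains $k$ particles is at most $CN(CNr^d)^{k-1}/k!$. Hence $[S_0]\le A_0$ with overwhelming probability.

Let $t\le\tau$. By \eqref{G}, resampling one initial position changes $\langle S_0^\bullet,D_{\le Q}(t)\phi\rangle$ by $O(\|\phi\|_\infty/N)$ on this event, and always by at most $N^C\|\phi\|_\infty$. The increments of its Doob martingale are thus $O(\|\phi\|_\infty/N)$ in every $L^p(\mathbb P)$. By Burkholder's inequality, its deviation from its mean is $\prec N^{-1/2}\|\phi\|_\infty$.

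Moreover, $\E S_0^{(m)}=(1+O(N^{-1}))(u^0)^{\otimes m}$, and $N^{-1}\le\eta$. The $L^1\to L^1$ bounds of Lemma~\ref{l:D} give
\[
\big|\E\langle S_0^\bullet,D_{\le Q}(t)f\rangle-\langle(u^0)^\otimes,D^+_{\le Q}(t)f\rangle\big|\lesssim\lambda^{-1}\eta\|f\|_1 .
\]
For $m=1$ this also holds with $\|f\|_\infty$, by \eqref{freeze}. As in Step 4 of the last proof, we obtain for $t\le\tau$
\begin{equation}\label{first}
\|\psi*(S_t-u_t^N)\|_2\prec N^{-1/2}\|\psi\|_2+\lambda^{-1}\eta\|\hat\psi\|_\infty,\qquad\|F_m(t)-(u_t^N)^{\otimes m}\|_\infty\lesssim\lambda^{-1}\eta .
\end{equation}
For $t<\mathsf h$ the second bound follows directly from Lemma~\ref{l:comp}. Comparing both $v^0_\tau$ and $u^N_\tau$ with $S_\tau$, we find $\|e_0\|_{H^{-d}}\prec\lambda^{-2}\mathfrak e$.

Both functions satisfy \eqref{s1}. Splitting frequencies at $\lambda^{-2}$ gives
\begin{equation}\label{interp}
\|e\|_2+\|e\|_\infty\lesssim\|e\|_{H^d}\lesssim\lambda^{-4d}\|e\|_{H^{-d}}+\lambda^{2(k-d)}\|e\|_{H^k}.
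\end{equation}
For $e=e_0$ the last term is negligible when $k$ is large. Thus, with overwhelming probability,
\[
\|e_0\|_2+\|e_0\|_\infty\le\epsilon_0:=\lambda^{-4d-3}\mathfrak e .
\]

\smallskip\noindent\textbf{Step 2: The first interval under \eqref{data}.} Again $[S_0]\le A_0$. We keep the term $q=0$ in \eqref{ito} and \eqref{mf} and estimate the others by Lemma~\ref{l:D}. With \eqref{freeze} and \eqref{M} this gives
\[
\|S_t-u_t^N\|_{H^{-d}}\prec N^{-c}+\theta^{1/2}\qquad\text{for }t\le\tau .
\]
With \eqref{dual} and \eqref{s1} it gives
\[
\|e_0\|_\infty\le\|\zeta_r*e_0\|_\infty+r\|\nabla e_0\|_\infty\lesssim\lambda^{-2d}N^{-c}+A_0^2\Theta+r\lambda^{-2}.
\]
We fix $\delta<c/(4d)$. Since $\|e_0\|_1\lesssim1$, we get $\|e_0\|_2+\|e_0\|_\infty\le\epsilon_0:=N^{-c''}$ for some $c''>0$.

\smallskip\noindent\textbf{Step 3: Iteration.} Put $\epsilon_j=\lambda^{-4d-3}\mathfrak e$ for $j\ge1$. For $\tau_{j+1}\le T$ define
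\[
\cG_j=\big\{[S_{\tau_i}]\le A_0\ \text{ and }\ \|e_i\|_2+\|e_i\|_\infty\le\epsilon_i\ \text{ for }0\le i\le j\big\}\in\mathcal F_{\tau_j}.
\]
There are at most $T\lambda^{-2}$ steps, so $\sum_i\epsilon_i\to0$. We can therefore apply Lemma~\ref{l:pde} ii) successively to the pairs $v^{i-1}_{\tau_{i+1}}$, $v^i_{\tau_{i+1}}$. On $\cG_j$ this yields
\begin{equation}\label{tele}
\|v_t^j-u_t^N\|_p\lesssim\sum_{i\le j}\epsilon_i\lesssim\epsilon_0+\lambda^{-4d-5}\mathfrak e\qquad\text{for }\tau_{j+1}\le t\le T,\ p\in\{2,\infty\}.
\end{equation}

We claim that on $\cG_j$, conditionally on $\mathcal F_{\tau_j}$, the event $\cG_{j+1}$ has overwhelming probability. By \eqref{tele}, $\|v^j_{\tau_{j+1}}\|_\infty\lesssim1$, so \eqref{s2} gives $[S_{\tau_{j+1}}]\le A_0$. Lemma~\ref{l:short} can then be started at both $\tau_j$ and $\tau_{j+1}$. By \eqref{s5}, both $v^j_{\tau_{j+2}}$ and $v^{j+1}_{\tau_{j+2}}$ are close to $S_{\tau_{j+2}}$, and thus $\|e_{j+1}\|_{H^{-d}}\prec\lambda^{-2}\mathfrak e$. The claim follows from \eqref{s1} and \eqref{interp}. Hence all the $\cG_j$ hold with overwhelming probability.

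\smallskip\noindent\textbf{Step 4: Conclusion.} For $t\in[\tau_{j+1},\tau_{j+2}]\cap[0,T]$ we combine \eqref{tele} with \eqref{s3}, started at $\tau_j$:
\begin{equation}\label{final}
\|\psi*(S_t-u_t^N)\|_2\prec N^{-1/2}\|\psi\|_2+(\epsilon_0+\lambda^{-4d-5}\mathfrak e)\|\hat\psi\|_\infty .
\end{equation}
Times $t\le\tau$ were treated in Steps 1 and 2. The grid argument in the proof of Lemma~\ref{l:short} makes these bounds uniform in $t$. For independent data $\delta$ is arbitrary, so the bracket in \eqref{final} may be replaced by $\mathfrak e$.

Choosing $\psi$ as in \eqref{s5} and using $\|u^N-u\|_2\lesssim\eps^2$ from Lemma~\ref{l:pde} proves Theorem~\ref{t2} i) and ii). By \eqref{pos}, the family $\{u_i(t)\}_{t\le T}$ is tight and has constant mass. Convergence in $H^{-d}$ and convergence of the masses then give convergence in the bounded Lipschitz distance, by cutting off and mollifying the test functions.

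Now let $\kappa\le1$ and $\psi=(1-\Delta)^{\alpha/2}W_N$. Then $\|\psi\|_2\lesssim\kappa_N^{d/2+\alpha}$, $\|\hat\psi\|_\infty\lesssim\kappa_N^\alpha$, and $\eta\le N^{-1}\kappa_N^d\le N^{-1/2}\kappa_N^{d/2}$. Therefore
\[
\sup_{t\le T}\|h^N-W_N*u^N\|_{H^\alpha}\prec N^{-1/2}\kappa_N^{d/2+\alpha}.
\]
By Lemma~\ref{l:pde} i), $W_N*u^N-\hat u^N$ is $O(\kappa_N^{-2})$ in $L^2$ and $O(1)$ in $H^2$, hence $O(\kappa_N^{\alpha-2})$ in $H^\alpha$. All norms involved are bounded by a deterministic power of $N$, so mean-square convergence follows for $\kappa<d/(d+2\alpha)$.\qed

\section{Argument for Theorem \ref{t3}}\label{s:3}

\subsection{Proof of Theorem \ref{t3}}

\textbf{Step 1: The upper bound.} We keep the notation of Section~\ref{s:iter}. All error terms in this step are measured in $L^\infty$. For $t\le\tau$ we have \eqref{first}, so let $t\in[\tau_{j+1},\tau_{j+2}]$. By \eqref{point}, conditional densities are polynomially bounded after a time $\tau$, whatever the configuration. Exceptional events may therefore be discarded, and \eqref{s4} gives
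\[
F_m(t)=\E\big[\mathbf 1_{\cG_j}(v_t^j)^{\otimes m}\big]+O(\lambda^{-m-1}\eta).
\]
Expand the tensor power around $u_t^N$. By \eqref{tele} and $\mathfrak e^2\lesssim\eta$, the terms of order two and higher are $O(\lambda^{-8d-10}\eta)$. It remains to estimate the mean of $v_t^j-u_t^N=\sum_{i\le j}(v_t^i-v_t^{i-1})$.

On $\cG_i$, Lemma~\ref{l:pde} ii) gives $v_t^i-v_t^{i-1}=U^ie_i+O(\epsilon_i^2)$. The bounded operator $U^i$ depends only on $v^{i-1}$, so it is $\mathcal F_{\tau_{i-1}}$-measurable. For $i=0$ we read this $\sigma$-field as the trivial one and $\cG_{-1}$ as the whole space.

Let $\tilde F$ be the density of $\E[S_{\tau_{i+1}}|\mathcal F_{\tau_i}]$. By \eqref{s4}, and by \eqref{first} when $i=0$,
\[
\tilde F=v^i_{\tau_{i+1}}+O(\lambda^{-2}\eta)\ \text{ on }\cG_i,\qquad\E[\tilde F|\mathcal F_{\tau_{i-1}}]=v^{i-1}_{\tau_{i+1}}+O(\lambda^{-2}\eta)\ \text{ on }\cG_{i-1}.
\]
On $\cG_{i-1}$ the event $\cG_i$ has overwhelming conditional probability. Hence $\E[\mathbf 1_{\cG_i}e_i|\mathcal F_{\tau_{i-1}}]=O(\lambda^{-2}\eta)$, and so
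\[
\E\big[\mathbf 1_{\cG_i}(v_t^i-v_t^{i-1})\big]=O(\lambda^{-8d-6}\eta).
\]
Replacing $\cG_i$ by $\cG_j$ causes a negligible error. Summing over $i$ gives $\Delta_m\lesssim\lambda^{-m-8d-10}\eta$. As $\delta$ is arbitrary, this proves i).

\smallskip\noindent\textbf{Step 2: The lower bound.} Now $\vartheta$ is arbitrary. Choose $i,j$ with $a_{ij}+a_{ji}\ne0$, and $0\le\chi\in C_c^\infty(\R^d)$ with $\chi\not\equiv0$. Let $f(x,y)=\hat V_N(x-y)\chi(y)$ on the pair of species $(i,j)$, and $f=0$ on all other pairs. With $E_m=F_m-(u^N)^{\otimes m}$, It\^o's formula and \eqref{reg} give
\begin{equation}\label{bbgky}
\int_0^T\langle(u^N)^{\otimes2},B^0f\rangle\dd t=\langle E_2,f\rangle\Big|_0^T-\int_0^T\big(\langle E_2,(\mathcal A+B^0)f\rangle+\langle E_3,B^+f\rangle\big)\dd t .
\end{equation}
By \eqref{K} and \eqref{V},
\[
\|f\|_1\lesssim1,\quad\|\mathcal Af\|_1\lesssim\eps^{-2\alpha},\quad\|B^0f\|_1\lesssim\eta\eps^{-2\alpha},\quad\|B^+f\|_1\lesssim\eps^{\gamma-2\alpha}.
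\]
The right-hand side of \eqref{bbgky} is thus $\lesssim\eps^{-2\alpha}((1+\eta)\Delta_2+\eps^\gamma\Delta_3)$.

Let $V=\eps^d\hat V_N(\eps\cdot)$. Since $K_N$ is odd and $u^N$ is uniformly Lipschitz, the left-hand side equals
\[
-\eta\eps^{-2\alpha}\Big((a_{ij}+a_{ji})\int\nabla^\beta V\cdot\nabla V\dd z\int_0^T\!\!\int\chi u_i^Nu_j^N\dd y\dd t+O(\eps)\Big).
\]
The first integral is a positive multiple of $\int|\xi|^{1+\beta}|\hat V|^2\dd\xi$. It is bounded below because $V$ is a probability density with bounded second moment. The second integral is bounded below by \eqref{pos}. This proves ii). The last assertions follow from i), ii), and $\|u^N-u\|_\infty\lesssim\eps^2$.\qed

\subsection{Proof of the lower bound in Theorem \ref{t1}}
If $\kappa>1$, the positivity of $W_N$ gives $\|h^N\|_2^2\gtrsim N^{-1}\|W_N\|_2^2\to\infty$, while $\hat u^N$ stays bounded in $L^2$. Let $\kappa\le1$, and let $\phi_y=(-\Delta)^{\alpha/2}W_N(y-\cdot)$ on the first species and zero on the others. Separating the diagonal, we find
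\[
\E\langle S_t-u_t^N,\phi_y\rangle^2=N^{-1}\langle F_1(t),\phi_y^2\rangle+O\big((\Delta_1+\Delta_2)\|\phi_y\|_1^2\big).
\]
By \eqref{pos} and Theorem~\ref{t3}, $F_1\gtrsim1$ on $[T/2,T]\times B_2(0)$. For $t\ge T/2$ and $|y|\le1$ the first term is therefore $\gtrsim N^{-1}\kappa_N^{d+2\alpha}$. The second is at most $N^{o(1)}\eta\kappa_N^{2\alpha}\le N^{-1+o(1)}\kappa_N^{d+2\alpha-\gamma}$. Integration over these $t$ and $y$ gives the lower bound, and with it the necessity of $\kappa<d/(d+2\alpha)$.\qed

\section{Proof of Theorem \ref{t4}}\label{s:4}

Here $K_N=\eps^{-d-\beta}K(\cdot/\eps)$ with the fixed kernel $K=\nabla^\beta(W_1*W_1)$. Choose $z$ with $K(z)\ne0$, and let $u_1^0=u_2^0=\varrho\in C_c^\infty$ be a probability density. Take $N$ distinct points $y_k$ of a lattice of spacing $cN^{-1/d}$, with $c$ small, such that each cube $\mathsf Q$ of a grid of side $N^{-1/2d}$ contains $N\int_{\mathsf Q}\varrho$ of them, rounded up or down. Set
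\[
X_2^k(0)=y_k,\qquad X_1^k(0)=y_k+\eps z .
\]
These configurations satisfy \eqref{data}. The two particles of the $k$-th pair give each other the \emph{same} velocity $-N^{-1}K_N(X_1^k-X_2^k)$.

Let $t_*=N\eps^{d+\beta}$ and $\xi=N^3\eps^{(d+\beta)/2\alpha}$. The condition on $\kappa$ gives $t_*\to0$ and $\xi/\eps=o(N^{-1})$. With probability $1-O(N^{1-2\alpha})$, all noises stay below $Nt_*^{1/2\alpha}\le\xi$ on $[0,t_*]$. We work on this event.

As long as different pairs remain at distance at least $cN^{-1/d}/2$, the drift due to other pairs is $O(N^2)$ by \eqref{K}. Its time integral is $O(N^2t_*)=O(\xi)$. Consequently $|X_1^k-X_2^k-\eps z|\lesssim\xi$. Since $K$ is Lipschitz, it follows that
\[
\big|X_i^k(t)-X_i^k(0)+(t/t_*)K(z)\big|\lesssim\xi/\eps=o(N^{-1}).
\]
The separation therefore persists up to $t_*$. Hence $S_i^N(t_*)\to\varrho(\cdot+K(z))\ne\varrho$ in $H^{-d}$, whereas $u_i(t_*)\to\varrho$.\qed

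\section*{Appendix}

The kernel $p_t$ of $e^{-t(-\Delta)^\alpha}$ has integrable derivatives of all orders. By \cite{BG} and \cite{BJ},
\begin{equation}\label{heat}
p_t(x)\asymp t\,(t^{1/2\alpha}+|x|)^{-d-2\alpha},\qquad|\nabla p_t|\lesssim t^{-1/2\alpha}p_t .
\end{equation}

The density $V=\eps^d\hat V_N(\eps\cdot)$ is radial, and its second moment and all its derivatives are bounded uniformly in $N$. For $|x|\ge2$ the ball $B_1(x)$ has $\gtrsim|x|^{d-1}$ disjoint rotated copies, so $\int_{B_1(x)}V\lesssim|x|^{-d-1}$. Interpolating on $B_1(x)$ with a high derivative and using $\beta<1$, we get
\begin{equation}\label{V}
|\nabla^kV(x)|\lesssim_k(1+|x|)^{-d-\beta}.
\end{equation}
The same holds for $W_1$. To obtain \eqref{K}, use
\[
\nabla^\beta V(x)=C_{d,\beta}\int\big(V(x+z)-V(x)\big)\frac z{|z|^{d+1+\beta}}\dd z .
\]
This is bounded. For $|x|\ge2$, apply \eqref{V} with $k=1$ where $|z|\le1$ and with $k=0$ where $1<|z|\le|x|/2$. On the remaining region use $\|V\|_1=1$ and the bound on $V(x)$.

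\begin{lemma}\label{l:comp}
Let $\nu_t$ be the law of $m$ particles driven by the noises in \eqref{micro} and by an adapted drift bounded by $\mathsf b$. Then $e^{-\chi}P_h\nu_t\le\nu_{t+h}\le e^{\chi}P_h\nu_t$, where $\chi=C_m\mathsf b\,h^{1-1/2\alpha}$.
\end{lemma}

\begin{proof}
For smooth bounded $f\ge0$ let $g(s)=\langle\nu_{t+s},P_{h-s}f\rangle$. It\^o's formula and \eqref{heat} give $|g'(s)|\lesssim\mathsf b\,(h-s)^{-1/2\alpha}g(s)$. Integrate over $[0,h]$.
\end{proof}

\begin{lemma}\label{l:pde}
Let $p\in\{2,\infty\}$.
\begin{itemize}
\item[i)] On $[0,T]$, the functions $u^N$ and $\hat u^N$ are uniformly bounded in $W^{2,p}$. Moreover, $\|u^N-u\|_p\lesssim\eps^2$ and $\|u^N-\hat u^N\|_2\lesssim\kappa_N^{-2}$.
\item[ii)] There is $\epsilon_*>0$ such that the following holds. Let $v,v'\in L^1\cap W^{1,\infty}$ be non-negative and within $\epsilon_*$ of $u^N_{t'}$ in $L^\infty$. Then, for $t\le T-t'$,
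\[
\|\Phi_tv'-\Phi_tv\|_p\lesssim\|v'-v\|_p,\qquad\|\Phi_tv'-\Phi_tv-U_t(v'-v)\|_\infty\lesssim\|v'-v\|_\infty^2 ,
\]
where the linear operator $U_t$ does not depend on $v'$ and is uniformly bounded on $L^\infty$.
\item[iii)] If $v$ solves \eqref{reg} and $\|v_s\|_\infty\le\lambda^{-\gamma}$ on $[t-\lambda^{2\alpha}/2,t]$, then $\|\nabla^kv_t\|_p\lesssim_k\lambda^{-k}\|v_{t-\lambda^{2\alpha}/2}\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $|z|_{p,t}=\|z\|_p+t^{\beta/2\alpha}\|\nabla^\beta z\|_p$. Suppose that $z_t=P_tz_0+\int_0^t\diver P_{t-s}J_s\dd s$ and that, for some $b\in\{0,1/2\alpha\}$,
\[
|P_tz_0|_{p,t}\le C_0t^{-b},\qquad\|J_s\|_p\le s^{-\beta/2\alpha}\big(C_1|z_s|_{p,s}+C_0\big).
\]
Then $y(t)=t^{-\beta/2\alpha}|z_t|_{p,t}$ satisfies
\[
y(t)\lesssim C_0t^{-b-\beta/2\alpha}+C_1\int_0^t(t-s)^{-(1+\beta)/2\alpha}y(s)\dd s .
\]
Both singularities are integrable. If $y$ is integrable, iterating this inequality gives
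\begin{equation}\label{gron}
|z_t|_{p,t}\le C(C_1,T)\,C_0\,t^{-b}.
\end{equation}
In each use below $y$ is integrable, because $K_N$ is smooth for fixed $N$ and $u\in L^\infty(0,T;H^{s_0})$. We suppress the matrix $(a_{ij})$ and note that $\|K_N*z\|_p\le\|\nabla^\beta z\|_p$.

Let $v$ be a solution of \eqref{reg} that is bounded by a fixed constant. Then \eqref{gron} with $z=v$ gives $|v_t|_{p,t}\lesssim\|v_0\|_p$. For $z=\nabla^kv$ the flux is $zK_N*v+vK_N*z$ plus products of lower derivatives. By induction on $k$, \eqref{gron} with $b=0$ propagates $W^{k,2}\cap W^{k,\infty}$ bounds. With $b=1/2\alpha$ it gains one derivative each time the equation is restarted. This proves iii) for $\lambda=1$. The general case follows by passing to $\lambda^\gamma v(\lambda^{2\alpha}s,\lambda x)$, which only rescales the mollifier.

For i), the required $W^{2,p}$ bounds hold as long as $\|u^N\|_\infty\le\sup_{[0,T]}\|u\|_\infty+1$. The difference $z=u^N-u$ has the flux
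\[
z\nabla^\beta u^N+u\nabla^\beta z+u^N\big(\hat V_N*\nabla^\beta u^N-\nabla^\beta u^N\big).
\]
Since $\hat V_N$ is even, the last term has $L^p$-norm $\lesssim\eps^2\|\nabla^\beta\nabla^2u^N\|_p\lesssim\eps^2s^{-\beta/2\alpha}$. So $\|z\|_p\lesssim\eps^2$, and by continuity the bounds hold up to $T$. The functions $\hat u^N$ and $u^N-\hat u^N$ are treated in the same way.

For ii), the difference $z=\Phi v'-\Phi v$ has the flux $zK_N*\Phi v+\Phi v'\,K_N*z$. Hence $|z_t|_{p,t}\lesssim\|z_0\|_p$ while both solutions are bounded by a fixed constant. Comparing each of them with $u^N$ shows that this is so up to $T-t'$ if $\epsilon_*$ is small. Let $U_t$ be the solution operator of the linearized equation, whose flux is $zK_N*\Phi v+\Phi v\,K_N*z$. It is bounded by \eqref{gron}. The function $z_t-U_tz_0$ solves this linear equation with zero data and the additional flux $zK_N*z=O(s^{-\beta/2\alpha}\|z_0\|_\infty^2)$. One more application of \eqref{gron} finishes the proof.
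\end{proof}

By i), the drift $K_N*u^N$ is bounded uniformly in $N$. Lemma~\ref{l:comp} then gives
\begin{equation}\label{pos}
u^N_t\asymp P_tu^0\qquad\text{on }[0,T]\times\X ,
\end{equation}
and the same bounds hold for the limit $u$.

\begin{thebibliography}{99}
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.
\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, \emph{Comm. Math. Phys.} 271 (2007), 179--198.
\bibitem{CGH} J.~A. Carrillo, S. Guo, and A. Holzinger, Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity, arXiv:2501.03087.
\bibitem{PM} \emph{Convergence of particle systems to the porous medium equation in the full moderate interaction regime}, preprint, arXiv:2612.15945.
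\bibitem{DPR} E.~S. Daus, M. Ptashnyk, and C. Raithel, Derivation of a fractional cross-diffusion system as the limit of a stochastic many-particle system driven by L\'evy noise, arXiv:2006.00277.
\bibitem{DMP} A. De Masi and E. Presutti, \emph{Mathematical Methods for Hydrodynamic Limits}, Lecture Notes in Math. 1501, Springer, 1991.
\bibitem{DJ} M. Duerinckx and P.-E. Jabin, Correlation estimates for Brownian particles with singular interactions, arXiv:2510.01507.
\bibitem{HJMRZ} Z. Hao, J.-F. Jabir, S. Menozzi, M. R\"ockner, and X. Zhang, Propagation of chaos for moderately interacting particle systems related to singular kinetic McKean--Vlasov SDEs, arXiv:2405.09195.
\bibitem{Hepp} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, \emph{Comm. Math. Phys.} 2 (1966), 301--326.
\bibitem{JZ} A. J\"ungel and N. Zamponi, Analysis of a fractional cross-diffusion system for multi-species populations, arXiv:2202.03787.
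\bibitem{LYZ} Y. Li, Y. Yin, and Z. Zhang, Quantitative estimates of propagation of chaos for multi-species cross-diffusion equations, arXiv:2607.10088.
\bibitem{MR} C. Marinelli and M. R\"ockner, On maximal inequalities for purely discontinuous martingales in infinite dimensions, in \emph{S\'eminaire de Probabilit\'es XLVI}, Springer, 2014, 293--315.
\bibitem{NS} Q.~H. Nguyen and S. Serfaty, Singular mean-field limits via a multiscale mollification metric, arXiv:2607.10686.
\bibitem{O} K. Oelschl\"ager, On the derivation of reaction-diffusion equations as limit dynamics of systems of moderately interacting stochastic processes, \emph{Probab. Theory Related Fields} 82 (1989), 565--586.
\bibitem{OS} C. Olivera and M. Simon, Microscopic derivation of non-local models with anomalous diffusions from stochastic particle systems, arXiv:2404.03772.
\bibitem{St} A. Stevens, The derivation of chemotaxis equations as limit dynamics of moderately interacting stochastic many-particle systems, \emph{SIAM J. Appl. Math.} 61 (2000), 183--212.
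\end{thebibliography}

\end{document}
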